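\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RU}{\underline{\R}}
\newcommand{\HS}{\mathrm{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CS}{\mathrm{S}}
\newcommand{\CU}{{}^+\mathrm{S}}
\newcommand{\TS}{\mathrm{T}}
\newcommand{\TU}{{}^+\mathrm{T}}
\newcommand{\OmegaU}{{}^+\Omega}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\spec}{\operatorname{spec}_{\R}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

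\title[The splitting for soft function algebras]{A short proof of the splitting\\ of the de Rham cohomology\\ of soft function algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be the algebra of global sections of a soft sheaf of algebras of continuous real functions on a compact Hausdorff space $X$.
Baskov proved that $\HS^*(X,\R)$ is a canonical direct summand of the algebraic de Rham cohomology of $A$.
We give a short proof of this theorem.
It consists in mapping the algebraic de Rham complex of the sheaf of continuous functions to a resolution of the constant sheaf on $X$ itself.
Flat cochains, Lipschitz geometry and the reduction to smooth manifolds are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, an algebra is a commutative unital $\R$-algebra, and subalgebras contain the unit.
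We write $\Omega^\bullet_A$ for the dg-algebra of algebraic de Rham forms of $A$ over $\R$.
For a space $X$ we write $C_X$ for the sheaf of continuous real functions and $\HS^*(X,\R)$ for the cohomology of the constant sheaf $\RU_X$.

The main theorem of Baskov's paper \cite{baskov} concerns two natural linear maps,
$$\Lambda_\FC:\HS^*(X,\R)\to\HS^*(\Omega^\bullet_{\FC(X)})
\qquad\text{and}\qquad
\Psi_A:\HS^*(\Omega^\bullet_A)\to\HS^*(X,\R).$$
The first is defined when $X$ is compact Hausdorff and $\FC$ is a soft sheaf of algebras.
The second is defined for every space $X$ and every subalgebra $A\subset C(X)$.
The theorem says that
$$\Psi_{\FC(X)}\circ\Lambda_\FC=\Id$$
whenever $X$ is compact Hausdorff and $\FC\subset C_X$ is soft.

In \cite{baskov} the map $\Psi$ is built from Whitney's flat cochains \cite{whitney} and Shartser's theorem that algebraic sets are locally Lipschitz contractible (see \cite{shartser}).
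The identity is first proved for smooth functions on a manifold, by comparing both maps with the classical de Rham isomorphism.
It is then carried over to $X$ through nerves of covers and smooth regular neighborhoods of polyhedra.
The sequel \cite{baskov2}, which shows that both maps are multiplicative, relies on the same construction.
We know of no other proof.

We construct $\Lambda$ and $\Psi$ (Sections~\ref{sec:lambda} and~\ref{sec:psi}) and prove their naturality (Propositions~\ref{prp:lambdanatural} and~\ref{prp:psinatural}) and the identity above (Theorem~\ref{thm:main}), in the same generality.
Everything comes from one commutative diagram of complexes of sheaves, which exists on an arbitrary space $X$:
\begin{equation}\label{diag:main}
\begin{tikzcd}
\RU_X[0]\arrow[r,"\epsilon"']\arrow[rr,"\text{quasi-isomorphism}",bend left=20]&\OmegaU^\bullet_{C_X}\arrow[r,"\xi"']&\TU^\bullet_{C_X}.
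\end{tikzcd}
\end{equation}
The middle term is the sheafified algebraic de Rham complex.
The right term is made of semialgebraic singular cochains on the real spectra of finitely generated algebras of local functions, and $\xi$ is integration.
The reason why the right term is a resolution (Proposition~\ref{prp:poincare}) is the following.
If continuous functions $b_1,\dots,b_m$ vanish at a point, then $\sqrt{r^2-\sum b_i^2}$ is a continuous function near that point, for any $r>0$.
Adjoining it to the algebra confines the real spectrum to the ball of radius $r$, and a small piece of an algebraic set can be contracted.
Given Diagram~\ref{diag:main}, the identity $\Psi\circ\Lambda=\Id$ amounts to $\xi(1)=1$.
The diagram also shows that $\RU_X[0]$ splits off $\OmegaU^\bullet_\FC$ in the derived category for every subsheaf of algebras $\FC\subset C_X$, without compactness or softness.

The idea of splitting a de Rham complex by integrating it into a resolution of the constant sheaf is due to Bloom and Herrera \cite{bloomherrera}, who treated analytic spaces.
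The definition of $\Lambda$, and the plan of integrating over simplices in the spectra of finitely generated subalgebras, are Baskov's.
Finitely generated subalgebras and semialgebraic geometry were applied earlier to the $K$-theory of $C(X)$ by Corti\~nas and Thom \cite{cortinasthom}.
Our contribution is the resolution $\TU^\bullet_{C_X}$, which makes the Bloom--Herrera argument available on any space.

We need two geometric statements.
Both are known, and we prove both.
Lemma~\ref{lem:contraction} is a weak form of the local conic structure theorem \cite[\S 9.3]{bcr}; its proof is the lifting step familiar from the triangulation theorem.
Proposition~\ref{prp:stokes} is Stokes' formula for semialgebraic simplices, for which see \cite{hkt,huber,ohmotoshiota}; we deduce it from the classical relation between Jacobians and the Brouwer degree.

In Section~\ref{sec:identifying} we verify that our $\Psi$ is the map of \cite{baskov}.
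Shartser's theorem, on which the definition in \cite{baskov} depends, appears only there, and the earlier sections do not use that section.

\section{Preliminaries}

\subsection{Sheaves}\label{ssec:sheaves}
Complexes are concentrated in non-negative degrees.
The sheafification of a presheaf $P$ is written $\sh:P\to{}^+P$.
A sheaf is \textit{soft} if its sections over closed sets extend to global sections.
We use the following properties of hypercohomology; see \cite[Chapter~10]{wedhorn} and \cite[II.3.7]{godement}.
\begin{enumerate}[(H1)]
\item
Quasi-isomorphisms induce isomorphisms on $\HH^*(X,-)$, and $\HH^*(X,\RU_X[0])=\HS^*(X,\R)$.
\item
There is a canonical map $\Upsilon:\HS^*(\KC^\bullet(X))\to\HH^*(X,\KC^\bullet)$.
A continuous map $f:X\to Y$ together with a morphism $\LC^\bullet\to f_*\KC^\bullet$ induces a map $\HH^*(Y,\LC^\bullet)\to\HH^*(X,\KC^\bullet)$, functorially and compatibly with $\Upsilon$.
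\item
On a compact Hausdorff space, every module over a soft sheaf of rings is soft, and $\Upsilon$ is an isomorphism for a complex of soft sheaves.
\end{enumerate}

\subsection{The de Rham dg-algebra}\label{ssec:derham}
Every homomorphism from $A$ to the degree zero part of a graded-commutative dg-algebra $E^\bullet$ extends uniquely to a morphism $\Omega^\bullet_A\to E^\bullet$.
The space $\Omega^n_A$ is spanned by the forms $a_0\,da_1\wedge\dots\wedge da_n$.
The functor $\Omega^n$ commutes with filtered colimits and with localization.
For these facts see \cite[\S\S 3, 4]{kunz}.

Let $\FC$ be a sheaf of algebras on $X$.
Sheafifying $U\mapsto\Omega^\bullet_{\FC(U)}$ gives a complex $\OmegaU^\bullet_\FC$ with stalks $\Omega^\bullet_{\FC_x}$.
It has a coaugmentation $\epsilon:\RU_X[0]\to\OmegaU^\bullet_\FC$, $1\mapsto 1$.
Put
$$\upsilon_\FC:=\Upsilon\circ\HS(\sh):\HS^*(\Omega^\bullet_{\FC(X)})\to\HH^*(X,\OmegaU^\bullet_\FC).$$
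A morphism of ringed spaces $(X,\FC)\to(Y,\GC)$ is a continuous map $f$ with a morphism of sheaves of algebras $\GC\to f_*\FC$.
It induces a morphism $\OmegaU^\bullet_\GC\to f_*\OmegaU^\bullet_\FC$ preserving $1$.
By (H2), the maps $\upsilon_\FC$ and $\HH(\epsilon)$ are natural in $(X,\FC)$.

\subsection{Semialgebraic sets}\label{ssec:semialgebraic}
A subset of $\R^m$ is \textit{semialgebraic} if membership in it is determined by the signs of finitely many polynomials.
A \textit{semialgebraic map} is a \textit{continuous} map with semialgebraic graph.
We take the following basic facts for granted; see \cite[Chapter~2]{bcr}.
\begin{enumerate}[(S1)]
\item
A set defined by a first-order formula in semialgebraic sets is semialgebraic (Tarski--Seidenberg).
\item
A semialgebraic function on an $n$-simplex is smooth outside a closed semialgebraic set of dimension $<n$.
\item
Semialgebraic maps do not raise dimension, and a semialgebraic subset of $\R^n$ of dimension $<n$ has measure zero.
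\item
The finite fibers of a semialgebraic map have bounded cardinality.
\end{enumerate}

For a finitely generated algebra $B$ let $\spec B$ be the set of homomorphisms $\psi:B\to\R$.
Each $b\in B$ gives a function $\hat b(\psi):=\psi(b)$ on it.
If $b_1,\dots,b_m$ generate $B$, then $(\hat b_1,\dots,\hat b_m)$ identifies $\spec B$ with an algebraic set in $\R^m$.
A homomorphism $B\to B'$ induces a polynomial map $\spec B'\to\spec B$.
In particular, the notion of a semialgebraic map to or from $\spec B$ does not depend on the generators.

\begin{lemma}\label{lem:contraction}
Let $Z_1,\dots,Z_k\subset\R^m$ be closed semialgebraic sets.
Then there are a closed ball $D$ centered at $0$ and a semialgebraic homotopy $h_t:D\to\R^m$, $t\in[0,1]$, from the inclusion to the zero map, such that $h_t(D\cap Z_i)\subset Z_i$ for all $i$ and $t$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial.
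Let $P$ be the product of the non-zero polynomials describing the sets $Z_i$.
Choose linear coordinates $(x,z)\in\R^{m-1}\times\R$ in which the leading coefficient of $P$ with respect to $z$ is constant.
Let $\rho_1(x)\leq\dots\leq\rho_l(x)$ be the real parts of the complex roots of $(z^2-1)P(x,z)$, counted with multiplicity.
The functions $\rho_j$ are continuous, and semialgebraic by (S1).
Define $\rho_s$ for real $s\in[1,l]$ by linear interpolation between consecutive integers, and put $q(x,s):=(x,\rho_s(x))$.

Consider the closed semialgebraic subsets of $\R^{m-1}$
$$E_j:=\{x\mid\rho_j(x)=\rho_{j+1}(x)\},\qquad Z_{i,s}:=\{x\mid q(x,s)\in Z_i\}.$$
As $s$ runs through $(j,j+1)$, the point $q(x,s)$ either stays fixed or moves along an interval free of zeros of $P$.
So $Z_{i,s}$ is the same for all these $s$, and we have listed only finitely many sets.
Let $D'$ and $h'_t$ be given for them by the induction hypothesis.
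The set $N:=q(D'\times[1,l])$ is compact and contains $D'\times[-1,1]$.
Define $g_t:N\to\R^m$ by
$$g_t(q(x,s)):=q(h'_t(x),s).$$
This is well defined.
Indeed, for $s<s'$ the equality $q(x,s)=q(x,s')$ means that $x\in E_j$ whenever $(j,j+1)$ meets $(s,s')$, and $h'_t$ preserves this condition.
The homotopy $g$ is continuous, since a continuous surjection of compact Hausdorff spaces is a quotient map.
It is semialgebraic by (S1).
It preserves $Z_i$ because $h'$ preserves all $Z_{i,s}$.

The map $g_0$ is the inclusion, while $g_1$ takes values in the $z$-axis and $g_1(0)=0$.
Each $Z_i$ meets this axis in a closed set which is a finite union of points and intervals.
Hence there is $\delta>0$ such that the linear contraction of $\{0\}\times(-\delta,\delta)$ to $0$ preserves every $Z_i$.
Choose a ball $D\subset N$ on which $|g_1|<\delta$, and follow $g$ by this contraction.
\end{proof}

\section{The map $\Lambda_\FC:\HS^*(X,\R)\to\HS^*(\Omega^\bullet_{\FC(X)})$}\label{sec:lambda}

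Here $X$ is compact Hausdorff, $\FC$ is a soft sheaf of algebras on $X$, and $A:=\FC(X)$.

\begin{lemma}\label{lem:global}
The map $\upsilon_\FC$ is an isomorphism.
\end{lemma}

\begin{proof}
The sheaves $\OmegaU^n_\FC$ are $\FC$-modules, so $\Upsilon$ is an isomorphism by (H3).
We show that the $A$-linear map $\sh:\Omega^n_A\to\OmegaU^n_\FC(X)$ is bijective.

Let $M_x\subset A$ be the multiplicative set of sections equal to $1$ near $x$.
By softness, $A\to\FC_x$ is onto, and $M_x$ has elements supported in any given neighborhood of $x$.
Hence $\FC_x=M_x^{-1}A$, and the stalk of $\OmegaU^n_\FC$ at $x$ is $M_x^{-1}\Omega^n_A$.
Thus each element of the kernel of $\sh$ is annihilated by some $u\in M_x$.

The elements of $M_x$ act as the identity on the stalk.
So any $s\in\OmegaU^n_\FC(X)$ agrees with some $\sh(\omega)$ on a neighborhood of $x$.
For $u\in M_x$ supported in that neighborhood we get $us=\sh(u\omega)$.
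Thus each element of the cokernel is also annihilated by some $u\in M_x$.

Now let $e$ lie in the kernel or in the cokernel.
By compactness there are $u_1,\dots,u_k\in A$ annihilating $e$ such that near every point one of them equals $1$.
Then $\prod(1-u_i)=0$, and $e=\prod(1-u_i)\,e=0$.
\end{proof}

\begin{definition}
As in \cite[Section~3]{baskov}, put $\Lambda_\FC:=\upsilon_\FC^{-1}\circ\HH(\epsilon)$.
\end{definition}

\begin{proposition}\label{prp:lambdanatural}
The map $\Lambda_\FC$ is natural in the ringed space $(X,\FC)$.
\end{proposition}

\begin{proof}
Both factors are natural by Subsection~\ref{ssec:derham}.
\end{proof}

\section{Integration over semialgebraic simplices}\label{sec:integration}

\subsection{Stokes' formula}
Let $g_0,\dots,g_n$ be semialgebraic functions on the simplex $\Delta^n\subset\R^n$, $n\geq1$, and put $G:=(g_1,\dots,g_n)$.
By (S2) the form $g_0\,dg_1\wedge\dots\wedge dg_n$ is defined almost everywhere.
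Call $y\in\R^n$ a \textit{regular value} of $G$ if every $x\in G^{-1}(y)$ is an interior point near which $G$ is a diffeomorphism.
Write $\sgn_xG$ for the sign of the Jacobian at such a point.

\begin{lemma}\label{lem:area}
Almost all $y\in\R^n$ are regular values of $G$, and
\begin{equation}\label{eq:area}
\int_{\Delta^n}g_0\,dg_1\wedge\dots\wedge dg_n=\int_{\R^n}\sum_{x\in G^{-1}(y)}g_0(x)\sgn_xG\;dy,
\end{equation}
where both integrals converge absolutely.
\end{lemma}

\begin{proof}
The map $G$ is smooth outside a closed semialgebraic set $N\supset\partial\Delta^n$ of dimension $<n$.
The set $G(N)$ has measure zero by (S3), so the first claim follows from Sard's theorem.
The fibers over regular values are compact and discrete, hence finite.
Their cardinalities are bounded by (S4), and $G(\Delta^n)$ is bounded.
The change of variables formula with multiplicities \cite[3.2.5]{federer}, applied on $\Delta^n\setminus N$, gives
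$$\int_{\Delta^n}|\det DG|=\int_{\R^n}\#G^{-1}(y)\,dy<\infty.$$
The same formula with the bounded weight $g_0\sgn\det DG$ is \eqref{eq:area}.
\end{proof}

To integrate over $\partial\Delta^n$ we restrict the functions to each facet, give the facet its boundary orientation, and add up the integrals.
Integration over $\Delta^0$ is evaluation.

\begin{proposition}[Stokes' formula]\label{prp:stokes}
For semialgebraic functions $g_1,\dots,g_n$ on $\Delta^n$ we have
$$\int_{\Delta^n}dg_1\wedge\dots\wedge dg_n=\int_{\partial\Delta^n}g_1\,dg_2\wedge\dots\wedge dg_n.$$
\end{proposition}

\begin{proof}
For $n=1$ this is the fundamental theorem of calculus, since $g_1$ is continuous, smooth outside a finite set, and has integrable derivative.

Let $n\geq2$ and let $G'$ be the restriction of $(g_2,\dots,g_n)$ to $\partial\Delta^n$.
By Lemma~\ref{lem:area}, for almost every $y=(y_1,y')\in\R\times\R^{n-1}$ the point $y$ is a regular value of $G$, and $y'$ is a regular value of $G'$ on every facet.
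For such $y$ we claim that
\begin{equation}\label{eq:degree}
\sum_{G(x)=y}\sgn_xG=\sum_{G'(x)=y',\ g_1(x)>y_1}\sgn_xG'.
\end{equation}
The left side is the Brouwer degree of $G$ at $y$.
It therefore equals the degree of the continuous map
$$w:=\frac{G-y}{|G-y|}:\partial\Delta^n\to S^{n-1}.$$
This degree is the sum of the local degrees at the points of $w^{-1}(1,0,\dots,0)$ \cite[Proposition~2.30]{hatcher}, which are exactly the points on the right side of \eqref{eq:degree}.
The last $n-1$ coordinates form a positive chart of $S^{n-1}$ at $(1,0,\dots,0)$.
In this chart the derivative of $w$ at such a point $x$ is $DG'(x)/|G(x)-y|$.
So the local degree is $\sgn_xG'$, and \eqref{eq:degree} follows.

Take $c<\min g_1$ and integrate \eqref{eq:degree} over the half-space $y_1>c$, first in $y_1$ and then in $y'$.
By Lemma~\ref{lem:area}, applied to $\Delta^n$ and to its facets, we obtain
$$\int_{\Delta^n}dg_1\wedge\dots\wedge dg_n=\int_{\partial\Delta^n}(g_1-c)\,dg_2\wedge\dots\wedge dg_n.$$
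Both sides are affine in $c$, so the equality holds for $c=0$ as well.
\end{proof}

\subsection{The map $\xi:\Omega^\bullet_A\to\TS^\bullet_A$}\label{ssec:xi}
For a semialgebraic set $V$ let $\CS^\bullet(V)$ be the complex of real cochains on the semialgebraic singular simplices $\Delta^n\to V$.
Semialgebraically homotopic maps induce the same map on its cohomology, because the usual prism operator preserves semialgebraic chains.

Let $B$ be a finitely generated algebra and $\sigma:\Delta^n\to\spec B$ a semialgebraic simplex.
Smooth forms defined on open subsets of full measure in $\Delta^n$, taken up to equality almost everywhere, form a dg-algebra $E^\bullet$.
By (S2) we have a homomorphism $B\to E^0$, $b\mapsto\hat b\circ\sigma$, and it extends to a morphism $\Omega^\bullet_B\to E^\bullet$.
Hence, by Lemma~\ref{lem:area}, there is a well-defined linear map $\xi:\Omega^n_B\to\CS^n(\spec B)$ with
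\begin{equation}\label{eq:xi}
\langle\xi(b_0\,db_1\wedge\dots\wedge db_n),\sigma\rangle=\int_{\Delta^n}(\hat b_0\circ\sigma)\,d(\hat b_1\circ\sigma)\wedge\dots\wedge d(\hat b_n\circ\sigma).
\end{equation}
This formula shows that $\xi$ is natural in $B$ and that $\xi(1)=1$.
By Proposition~\ref{prp:stokes}, $\xi$ is a morphism of complexes.

\begin{definition}
For an arbitrary algebra $A$ put
$$\TS^\bullet_A:=\varinjlim_{B}\CS^\bullet(\spec B),$$
where $B$ runs through the finitely generated subalgebras of $A$.
\end{definition}

Homomorphisms take finitely generated subalgebras to finitely generated subalgebras, so $\TS^\bullet_A$ is a covariant functor of $A$.
Since $\Omega^\bullet_A=\varinjlim\Omega^\bullet_B$, we get a natural morphism of complexes $\xi:\Omega^\bullet_A\to\TS^\bullet_A$.

For a sheaf of algebras $\GC$ on $X$ let $\TU^\bullet_\GC$ be the sheafification of $U\mapsto\TS^\bullet_{\GC(U)}$.
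The constant $0$-cochains give a coaugmentation $\epsilon:\RU_X[0]\to\TU^\bullet_\GC$.
We obtain a morphism
$$\xi:\OmegaU^\bullet_\GC\to\TU^\bullet_\GC,\qquad\xi\circ\epsilon=\epsilon,$$
which is natural in the ringed space $(X,\GC)$.

\section{The map $\Psi_A:\HS^*(\Omega^\bullet_A)\to\HS^*(X,\R)$}\label{sec:psi}

Here $X$ is an arbitrary topological space.

\subsection{The resolution $\TU^\bullet_{C_X}$}

\begin{proposition}[Poincar\'e lemma]\label{prp:poincare}
Let $\GC\subset C_X$ be a subsheaf of algebras which contains the square root of each of its strictly positive sections, for example $\GC=C_X$.
Then $\epsilon:\RU_X[0]\to\TU^\bullet_\GC$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Fix $x\in X$.
Consider the pairs $(U,B)$, where $U$ is an open neighborhood of $x$ and $B\subset\GC(U)$ is a finitely generated subalgebra.
Write $(U,B)\leq(U',B')$ if $U'\subset U$ and $B|_{U'}\subset B'$.
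The stalk of $\TU^\bullet_\GC$ at $x$ is the colimit of $\CS^\bullet(\spec B)$ over this directed set.
Every $\spec B$ is non-empty, as it contains the evaluation at $x$, so $\epsilon$ is injective on the stalk.
It now suffices to find, for each $(U,B)$, a pair $(U',B')\geq(U,B)$ such that $\spec B'\to\spec B$ is semialgebraically homotopic to a constant map.
Indeed, every cocycle then becomes a coboundary or, in degree $0$, a constant.

Choose generators $b_1,\dots,b_m$ of $B$ vanishing at $x$.
They identify $\spec B$ with an algebraic set $V\subset\R^m$ containing $0$.
By Lemma~\ref{lem:contraction} there is a closed ball $D$ centered at $0$, of radius $r>0$, such that the inclusion $V\cap D\hookrightarrow V$ is semialgebraically homotopic to a constant map.
Let $U'\subset U$ be the open set where $\sum b_i^2<r^2$.
Let $B'\subset\GC(U')$ be generated by the restrictions of the $b_i$ and by
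$$c:=\sqrt{r^2-\textstyle\sum b_i^2}.$$
Every homomorphism $\psi:B'\to\R$ satisfies $\sum\psi(b_i)^2=r^2-\psi(c)^2\leq r^2$.
So the map $\spec B'\to V$ factors through $V\cap D$, and the pair $(U',B')$ is as required.
\end{proof}

\subsection{The construction and naturality of $\Psi_A$}

\begin{definition}
For a subalgebra $i:A\hookrightarrow C(X)$ let $\Psi_A$ be the map that completes the diagram
\begin{equation*}
\begin{tikzcd}[column sep=large]
\HS^*(\Omega^\bullet_A)\arrow[r,"\HS(\Omega_i)"]\arrow[d,dashed,"\Psi_A"']&\HS^*(\Omega^\bullet_{C(X)})\arrow[r,"\upsilon_{C_X}"]&\HH^*(X,\OmegaU^\bullet_{C_X})\arrow[d,"\HH(\xi)"]\\
\HS^*(X,\R)\arrow[rr,"\HH(\epsilon)","\cong"']&&\HH^*(X,\TU^\bullet_{C_X}).
\end{tikzcd}
\end{equation*}
The bottom arrow is invertible by Proposition~\ref{prp:poincare} and (H1).
\end{definition}

\begin{proposition}\label{prp:psinatural}
Let $f:X\to Y$ be continuous, and let $A\subset C(X)$ and $A'\subset C(Y)$ be subalgebras such that composition with $f$ gives a homomorphism $\varphi:A'\to A$.
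Then $\Psi_A\circ\HS(\Omega_\varphi)=f^*\circ\Psi_{A'}$.
\end{proposition}

\begin{proof}
The map $f$ defines a morphism of ringed spaces $(X,C_X)\to(Y,C_Y)$, whose action on global sections extends $\varphi$.
The maps $\upsilon$, $\HH(\xi)$ and $\HH(\epsilon)$ are natural with respect to it by (H2).
\end{proof}

\section{The composition $\Psi_{\FC(X)}\circ\Lambda_\FC$}\label{sec:composition}

\begin{theorem}\label{thm:main}
Let $X$ be a compact Hausdorff space and $i:\FC\hookrightarrow C_X$ a soft subsheaf of algebras.
Then $\Psi_{\FC(X)}\circ\Lambda_\FC=\Id$.
Consequently there is a natural decomposition
$$\HS^*(\Omega^\bullet_{\FC(X)})\cong\HS^*(X,\R)\oplus\operatorname{Ker}\Psi_{\FC(X)}.$$
\end{theorem}

\begin{proof}
By the naturality of $\upsilon$ and the definition of $\Lambda_\FC$,
$$\upsilon_{C_X}\circ\HS(\Omega_i)\circ\Lambda_\FC=\HH(\OmegaU_i)\circ\upsilon_\FC\circ\Lambda_\FC=\HH(\OmegaU_i\circ\epsilon).$$
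Therefore
$$\Psi_{\FC(X)}\circ\Lambda_\FC=\HH(\epsilon)^{-1}\circ\HH(\xi\circ\OmegaU_i\circ\epsilon).$$
The morphism $\xi\circ\OmegaU_i\circ\epsilon:\RU_X[0]\to\TU^\bullet_{C_X}$ sends $1$ to $1$, so it is the coaugmentation $\epsilon$.
\end{proof}

\section{Identifying the map $\Psi_A$}\label{sec:identifying}

The splitting is now proved.
We finish by checking that it coincides with the original one.
The definition of $\Lambda$ is unchanged, so only $\Psi$ has to be compared.

Let us recall the definition in \cite[Section~6]{baskov}.
Let $B\subset C(X)$ be a finitely generated subalgebra, $V:=\spec B$, and $\Gamma_B:X\to V$ the evaluation map, so that $\hat b\circ\Gamma_B=b$.
Formula \eqref{eq:xi} makes sense for Lipschitz simplices too, and gives a morphism $\xi^\Lip$ from $\Omega^\bullet_B$ to the complex $\CS^\bullet_\Lip(V)$ of Lipschitz singular cochains.
(It is written in \cite{baskov} in terms of flat cochains; Whitney's identification of these with flat forms \cite[Chapter~IX]{whitney} turns it into \eqref{eq:xi}.)
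Let $\CU^\bullet_{\Lip,V}$ be the sheafification of $U\mapsto\CS^\bullet_\Lip(U)$.
It is a resolution of $\RU_V$ because of the following result.

\begin{theorem}[{Shartser, see \cite[Theorems~6.9 and~6.12]{shartser}}]\label{thm:shartser}
Every point of an algebraic set $V\subset\R^m$ has a neighborhood in $V$ which admits a Lipschitz semialgebraic strong deformation retraction to that point.
\end{theorem}

Thus, for a closed form $\omega\in\Omega^n_B$, the cocycle $\sh(\xi^\Lip(\omega))$ determines a class $\Phi_B[\omega]\in\HS^n(V,\R)$.
For $A\subset C(X)$, Baskov's map is the colimit of $\Gamma_B^*\circ\Phi_B$ over the finitely generated subalgebras $B\subset A$.
It equals our $\Psi_A$ by the next proposition.

\begin{proposition}\label{prp:same}
For a finitely generated subalgebra $j:B\hookrightarrow A$ we have $\Psi_A\circ\HS(\Omega_j)=\Gamma_B^*\circ\Phi_B$.
\end{proposition}

\begin{proof}
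In the definition of $\TS^\bullet$ we may use Lipschitz simplices, or simplices that are both Lipschitz and semialgebraic, since polynomial maps preserve both classes.
The proof of Proposition~\ref{prp:poincare} applies to these two variants, with Theorem~\ref{thm:shartser} in place of Lemma~\ref{lem:contraction}.
Restriction of cochains to the Lipschitz semialgebraic simplices commutes with $\xi$ and $\epsilon$.
Hence all three classes of simplices give the same map $\Psi$.
We use the Lipschitz variant, denoted by $\TU^\bullet_{\Lip,\GC}$.

Let $\LC\subset C_V$ be the sheaf of locally Lipschitz functions.
It satisfies the hypothesis of Proposition~\ref{prp:poincare}.
For an open $U\subset V$ and a finitely generated $B'\subset\LC(U)$, the map $\Gamma_{B'}:U\to\spec B'$ is locally Lipschitz.
Pulling back cochains along these maps defines the right arrow in
$$\TU^\bullet_{\Lip,C_V}\longleftarrow\TU^\bullet_{\Lip,\LC}\longrightarrow\CU^\bullet_{\Lip,V}.$$
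All three complexes are resolutions of $\RU_V$, and both arrows commute with $\epsilon$.

Let $\hat B:=\{\hat b\mid b\in B\}\subset\LC(V)$.
Take a closed form $\omega\in\Omega^n_B$ and let $\hat\omega$ be its image in $\Omega^n_{\hat B}$.
Applying $\xi^\Lip$ to $\hat\omega$ gives a global cocycle of the middle complex.
Its image on the left represents $\Psi_{\hat B}[\hat\omega]$.
By \eqref{eq:xi}, its image on the right is $\sh(\xi^\Lip(\omega))$, which represents $\Phi_B[\omega]$.
So $\Psi_{\hat B}[\hat\omega]=\Phi_B[\omega]$.
It remains to apply Proposition~\ref{prp:psinatural} to $\Gamma_B:X\to V$ and the homomorphism $\hat B\to A$, $\hat b\mapsto b$.
\end{proof}

\end{document}
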